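\documentclass{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\def\W{{\mathcal W}}
\def\e{\epsilon}
\def\vt{\vartheta}
\def\p{\partial}

\begin{document}

\title{Geodesic Perfect Fluids and Purely Electric Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The geodesic, irrotational perfect fluids with purely electric Weyl tensor were
studied by Barnes and Rowlingson in 1989, and the algebraically general ones have
not been classified. It has been asserted that pressure does not, in general,
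produce any beyond the Bianchi I models. In this paper we classify them locally,
for an arbitrary smooth pressure. Besides the Bianchi I models there are exactly
two families. One of them is parametrized by the solutions of the sine-Gordon
equation and of its elliptic analogues, so the expected uniqueness fails.
\end{abstract}

\section{Introduction}
Let $(M,g)$ be a smooth four-dimensional Lorentzian manifold with Ricci tensor
$r_g$, scalar curvature $s_g$ and Weyl tensor $\W$. It is a perfect fluid with
unit timelike velocity $U$, density $\rho$ and pressure $p$ if
\begin{equation}\label{fluid}
r_g-\frac{s_g}{2}\,g=(\rho+p)\,U^\flat\otimes U^\flat+p\,g .
\end{equation}
A cosmological constant $\Lambda$ can be absorbed into $\rho$ and $p$, so dust is
the case $p=-\Lambda$. The Weyl tensor is \emph{purely electric} if
$\W(X,Y,Z,U)=0$ for all $X,Y,Z$ orthogonal to $U$. It is then determined by
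$\W_U=\W(\cdot,U,\cdot,U)$, and it is algebraically general, or of \emph{Petrov
type I}, when $\W_U$ has three distinct eigenvalues on $U^\perp$.

We call $(M,g,U)$ a \emph{silent fluid} if (\ref{fluid}) holds, $\W$ is purely
electric, and $U$ is geodesic and irrotational. For a geodesic flow $dp$ is a
multiple of $U^\flat$, so the last condition is automatic where $dp\neq0$. For
$p=0$ these are the silent universes of \cite{MPS}.

In 1989 Barnes and Rowlingson \cite{BR} investigated the irrotational fluids with
purely electric Weyl tensor. For geodesic flow, the solutions of type D are
essentially those of Szekeres and Szafron \cite{Szafron}. In type I they
diagonalized the metric, which leaves the following question.
\vskip .5pc\noindent
{\bf Problem I.} {\it Find all silent fluids of Petrov type I.}
\vskip .5pc
Most work on Problem I concerns constant pressure. For $p=0$, Sopuerta
\cite{Sopuerta} and van Elst et al.\ \cite{vanElst} conjectured that the Bianchi I
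models are the only solutions. Mars \cite{Mars} proved this in vacuum, and
Wylleman and Van den Bergh \cite{WV} proved it in the presence of a
three-dimensional isometry group. The rotating analogue, in which the pressure is
necessarily constant, is treated in \cite{Wylleman}. A cosmological constant does
produce exceptions:

\begin{theorem}\cite{VW}\label{thmVW}
Let $(M,g,U)$ be an expanding silent fluid of Petrov type I with $p=-\Lambda$ and
$\rho+p\ne0$. If one eigenvalue of the expansion tensor vanishes, then
$\Lambda>0$ and $g$ belongs to one of two explicit families.
\end{theorem}

Apostolopoulos and Carot \cite{AC} gave an argument for the conjecture with $p=0$.
They also asserted that the conclusion persists for nonzero pressure, provided
that the expansion tensor is nondegenerate and the shear eigenvalues are not
proportional to the expansion.

In this paper we solve Problem I with no assumption on the pressure, and the
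answer differs from the one expected. A dot denotes $d/dt$, and for functions
$u,v$ of $t$ we write
\begin{equation}\label{defB}
B(u,v)=\ddot u v+\dot u\dot v+u\ddot v+p\,uv .
\end{equation}

\begin{theorem}\label{main}
Let $(M,g,U)$ be a silent fluid of Petrov type I. Near every point of an open
dense subset of $M$ there are coordinates in which $U=\p_t$,
\begin{equation}\label{metric}
g=-dt^2+\ell_1^2\,dx_1^2+\ell_2^2\,dx_2^2+\ell_3^2\,dx_3^2 ,
\end{equation}
and one of the following holds.

{\rm (i)} The $\ell_i$ depend only on $t$, that is, $g$ is a Bianchi I model.

{\rm (ii)} There is a function $a(t)>0$ with $\ddot a=\kappa a$, $\kappa$
constant, such that $p=-3\kappa-a^{-2}$ and
\[
\ell_1=y_++Pa,\qquad \ell_2=y_-+Qa,\qquad \ell_3=a .
\]
Here $y_\pm=a\int e^{\pm\eta}a^{-2}dt$ with $\eta=\int a^{-1}dt$, and
$P(x_1,x_3)$, $Q(x_2,x_3)$ satisfy
\begin{equation}\label{PQ}
\p_3^2P=B(\ell_1,a),\qquad \p_3^2Q=B(\ell_2,a),\qquad
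\p_3P\,\p_3Q=B(\ell_1,\ell_2),
\end{equation}
whose right-hand sides are polynomials in $P,Q$ with constant coefficients.

{\rm (iii)} With $(\e,C,S)=(1,\cos,\sin)$ or $(-1,\cosh,\sinh)$,
\[
\ell_1=b\,C(\psi-\vt),\qquad \ell_2=b\,S(\psi-\vt),\qquad \ell_3=N/b,\qquad
dt=bN\,d\vt .
\]
Here, for a nonzero solution $V$ of $V''=-4\e V$ and a constant $c$, the functions
$N$ and $b$ of $\vt$ are given by
\begin{equation}\label{Nb}
N^2=\frac{V'(\vt)+c}{2V(\vt)^2},\qquad
2\,\frac{b'}{b}=\frac{N'}{N}-V(\vt)N^2,
\end{equation}
and $\psi(x_1,x_2)$ is a solution of
\begin{equation}\label{sG}
\p_1^2\psi-\e\,\p_2^2\psi=V(\psi).
\end{equation}

Conversely, every metric in {\rm (ii)} and {\rm (iii)} is a silent fluid.
\end{theorem}

Equation (\ref{sG}) is the sine-Gordon equation if $\e=1$, and the sinh-Gordon,
cosh-Gordon or Liouville equation if $\e=-1$. Family (iii) thus depends on two
free functions of one variable. It contains counterexamples to the assertion on
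pressure in \cite{AC}.

\begin{corollary}\label{cor}
There are silent fluids of Petrov type I with $\rho>p>0$ which are not Bianchi I
models, and whose expansion eigenvalues satisfy no linear relation with constant
coefficients.
\end{corollary}

The pressure of a type I metric in (iii) is never constant
(Remark~\ref{rempressure}). In (ii) it is constant only when $a$ is, which gives
the metrics of Theorem~\ref{thmVW}. So for constant pressure the list shrinks to
the one predicted for dust. We have not found (iii), or (ii) with nonconstant $a$,
in the literature, although members with extra symmetry may occur among known
solutions.

Our reduction resembles the one used by Yun, Chang and Hwang \cite{YCH} for Besse's
conjecture under harmonic curvature. They combine a Codazzi condition with an
equation for the Hessian of a function. The Ricci identity then decomposes the
curvature along the level sets, in terms of the normal part of the Weyl tensor,
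and yields quantities that are constant on the level sets. Only the normal
direction is left to study. Here the function is the proper time. The field equations
give ordinary differential equations along $U$, and three functions $\phi_i$, each
constant in two of the three directions of a level set. Where \cite{YCH}
integrates over a compact manifold, we count zeros and poles on an algebraic
curve. No result of \cite{YCH} or \cite{AC} is used.

The plan of the paper is the following. Section 2 collects identities for the form
$B$. In Section 3 we reduce the field equations and introduce the $\phi_i$.
Section 4 treats the case in which one $\phi_i$ vanishes, which gives (ii). In
Section 5 we prove a finiteness theorem for the differential equations along $U$,
and in Section 6 we deduce Theorem~\ref{main} and Corollary~\ref{cor}.

\section{Preliminaries}
Let $p$ be a function of $t$. We put $[u,v]=\dot uv-u\dot v$ and
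\[
L(u,v)=\frac{d}{dt}B(u,v)
=\dddot u\,v+2\ddot u\dot v+2\dot u\ddot v+u\dddot v+(p\,uv)^{\cdot}.
\]
The next lemma holds equally in any differential field.

\begin{lemma}
For all $u,v,y$, with $u\ne0$ and $Y=[y,u]$ in {\rm (\ref{id3})},
\begin{gather}
[u,v]^2=v^2B(u,u)-2uvB(u,v)+u^2B(v,v),\label{id1}\\
2\bigl([v,u][y,u]\bigr)^{\cdot}
=vy\,L(u,u)-uv\,L(u,y)-uy\,L(u,v)+u^2L(v,y),\label{id2}\\
\ddot Y+\frac{\dot u}{u}\dot Y+\Bigl(3\frac{\ddot u}{u}+p\Bigr)Y
=L(u,y)-\frac yu\,L(u,u),\label{id3}\\
\bigl([u,v]\,y\bigr)^{\cdot}=v\,B(u,y)-u\,B(v,y).\label{id4}
\end{gather}
\end{lemma}
\begin{proof}
Expand both sides, using $[u,v]^{\cdot}=\ddot uv-u\ddot v$. For (\ref{id2}) it
suffices by polarization to take $y=v$. Then the terms containing $p$ or third
derivatives cancel, and both sides equal
$4(\dot uv-u\dot v)(\ddot uv-u\ddot v)$.
\end{proof}

Suppose now that the dot is $d/d\tau$, that $p$ is a formal power series in
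$\tau$, and that $u,v$ are nonzero formal Puiseux series of orders $m,n$. Then
\begin{equation}\label{order}
\ord L(u,v)\ge m+n-3,\ \text{ with equality if and only if } I(m,n)\ne0,
\end{equation}
where $I(m,n)=(m+n-2)(m^2+mn+n^2-m-n)$ is the coefficient of $\tau^{m+n-3}$ in
$L(\tau^m,\tau^n)$. We shall need the values
\begin{gather*}
I(n,n)=2n(n-1)(3n-2),\qquad I(0,n)=n(n-1)(n-2),\qquad I(1,n)=n^2(n-1),\\
I(2,n)=n(n^2+n+2),\qquad
I(\tfrac23,n)=(n+\tfrac13)(n-\tfrac23)(n-\tfrac43).
\end{gather*}

\section{Purely Electric Curvature}
From now on $(M,g,U)$ is a silent fluid of Petrov type I. Locally $U=\p_t$ and
$g=-dt^2+g_t$, and the divergence of (\ref{fluid}) shows that $p=p(t)$. The
diagonal form in the following lemma is due to \cite{BR}; see also
\cite{Sopuerta,Mars}. We give a proof.

\begin{lemma}\label{coords}
Near each point $g$ has the form {\rm (\ref{metric})}, where for
$\{i,j,l\}=\{1,2,3\}$
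\begin{gather}
\p_i\ell_j=\beta_{ij}\ell_i,\qquad \beta_{ij}\ \text{independent of } t,
\label{comb}\\
B(\ell_i,\ell_j)=\p_i\beta_{ij}+\p_j\beta_{ji}+\beta_{li}\beta_{lj}.
\label{gauss}
\end{gather}
The numbers $T_i=\ddot\ell_i/\ell_i$ are distinct. For fixed $x$, the functions
$\ell_1,\ell_2,\ell_3$ are linearly independent on every $t$-interval.
\end{lemma}

\begin{proof}
By (\ref{fluid}), $r_g(X,U)=0$ for $X\perp U$. As $\W$ is purely electric, the
curvature tensor satisfies
\begin{equation}\label{Rmixed}
R(X,Y,Z,U)=0\qquad\text{for } X,Y,Z\perp U .
\end{equation}
The Ricci identity for the Hessian of $t$ now says that the shape operator $A=DU$
is a Codazzi tensor on each level set of $t$. Differentiating once more, the
cyclic sum of $\bar R(X,Y)AZ$ vanishes, where $\bar R$ is the curvature of the
level set. By contraction, $A$ commutes with the Ricci endomorphism $\bar r$ of
the level set (cf.\ \cite{Bourguignon}). The tangential part of (\ref{fluid}) is
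\[
D_UA+({\rm tr}\,A)A+\bar r=\tfrac12(\rho-p)\,{\rm Id}.
\]
Hence $A$ commutes with $T=D_UA+A^2$. Up to sign, the trace-free part of $T$ is
$\W_U$, so $T$ has distinct eigenvalues $T_i$. Its unit eigenvectors $e_i$ satisfy
$Ae_i=\theta_ie_i$. The entries of $D_UA=T-A^2$ give
\[
T_i=\dot\theta_i+\theta_i^2,\qquad
(\theta_i-\theta_j)\,g(D_Ue_i,e_j)=0 .
\]
Thus $\theta_i\neq\theta_j$ on a dense set for $i\ne j$, and $D_Ue_i=0$. The dual
coframe is therefore $\ell_i\zeta^i$, where $\dot\ell_i=\theta_i\ell_i$ and the
forms $\zeta^i$ do not depend on $t$. In particular $T_i=\ddot\ell_i/\ell_i$.

The connection forms $\omega_{ij}$ of the frame $e_i$ vanish on $U$, and
(\ref{Rmixed}) says that their Lie derivatives along $U$ vanish. So the connection
and curvature forms of the level sets do not depend on $t$. The intrinsic
sectional curvature of the plane $e_i\wedge e_j$ is then
$c_{ij}(x)/(\ell_i\ell_j)$, and the $(e_l,e_l)$ component of (\ref{fluid}) reads
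$B(\ell_i,\ell_j)=-c_{ij}$. Consequently
\begin{equation}\label{orth}
L(\ell_i,\ell_j)=0\qquad (i\ne j).
\end{equation}

Suppose the $\ell_i$ were dependent on an interval. No two are proportional,
because the $T_i$ are distinct, so $\ell_3=\alpha_1\ell_1+\alpha_2\ell_2$ with
$\alpha_1\alpha_2\ne0$. Then (\ref{orth}) gives
$L(\ell_1,\ell_1)=L(\ell_2,\ell_2)=0$, and $[\ell_1,\ell_2]^2$ is constant by
(\ref{id2}). This contradicts $[\ell_1,\ell_2]^{\cdot}=\ell_1\ell_2(T_1-T_2)\ne0$.

The first structure equation of a level set, multiplied by $\zeta^i$, is
\[
\ell_i\,d\zeta^i\wedge\zeta^i+\sum_{j\ne i}\ell_j\,
\omega_{ij}\wedge\zeta^j\wedge\zeta^i=0 .
\]
By the independence just proved, $d\zeta^i\wedge\zeta^i=0$. After multiplying
$\ell_i$ by a function of $x$ we may take $\zeta^i=dx_i$. Then
$\omega_{ij}=\pm(\beta_{ji}dx_i-\beta_{ij}dx_j)$, which gives (\ref{comb}), and
the formula for the curvature in orthogonal coordinates gives (\ref{gauss}).
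\end{proof}

\begin{remark}\label{converse}
Conversely, suppose that (\ref{comb}) and (\ref{gauss}) hold with some $p(t)$, and
that $\p_l\beta_{ij}=\beta_{il}\beta_{lj}$ for distinct $i,j,l$. Then the
curvature operator of (\ref{metric}) is diagonal on the coordinate planes, and
$(g,\p_t)$ is a silent fluid with pressure $p$.
\end{remark}

The equations (\ref{orth}) say nothing about the diagonal entries
\[
\phi_i=L(\ell_i,\ell_i).
\]
These are the quantities that are constant along the level sets, in two directions
out of three.

\begin{lemma}\label{invariant}
The function $\phi_i$ depends only on $t$ and $x_i$.
\end{lemma}
\begin{proof}
For $j\ne i$, (\ref{comb}) and (\ref{orth}) give
$\p_j\phi_i=2\beta_{ji}L(\ell_i,\ell_j)=0$.
\end{proof}

\section{A Special Case}
In this section we determine the solutions for which one of the $\phi_i$ vanishes.

\begin{proposition}\label{special}
If $\phi_3\equiv0$ on a coordinate box, then $g$ is locally as in
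Theorem~{\rm\ref{main}(ii)}. Every metric in {\rm (ii)} is a silent fluid.
\end{proposition}

\begin{proof}
Put $a=\ell_3>0$, $\theta=\dot a/a$ and $Y_i=[\ell_i,a]$ for $i=1,2$. We have
$\dot Y_i=\ell_ia(T_i-T_3)\ne0$, and $Y_1Y_2$ is independent of $t$ by
(\ref{id2}). Hence the $Y_i$ do not vanish, and
$\mu=\dot Y_1/Y_1=-\dot Y_2/Y_2\neq0$. Interchanging the indices $1$ and $2$ if
necessary, we assume $\mu>0$. The difference and the sum of the two equations
(\ref{id3}), divided by $Y_i$, give
\begin{equation}\label{mu}
\dot\mu+\theta\mu=0,\qquad \mu^2+3\ddot a/a+p=0 .
\end{equation}
So $a\mu$ and $3a\ddot a+pa^2$ are independent of $t$. Since $B(a,a)$ is too, so
is $a\ddot a-\dot a^2$. This means that $\kappa=\ddot a/a$ is independent of $t$.

By (\ref{comb}), $\p_1\kappa=\beta_{13}\,\mu Y_1/a^2$. Where $\beta_{13}\ne0$, the
logarithmic $t$-derivative of the right side is $\mu-3\theta$, and it must vanish.
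Then (\ref{mu}) gives $\dot\theta=-\theta^2$, that is, $\kappa=0$. As this holds
on an open set, $\p_1\kappa=0$ there, a contradiction. Thus $\beta_{13}=0$, and in
the same way $\beta_{23}=0$. So $a$, and by (\ref{mu}) also $\mu$, are independent
of $x_1,x_2$.

By (\ref{id2}), $\phi_1=4\mu Y_1^2/a^2$ and $\phi_2=-4\mu Y_2^2/a^2$. Therefore
$4\mu=\dot\phi_1/\phi_1-\dot\phi_2/\phi_2$, which is independent of $x_3$ by
Lemma~\ref{invariant}. So $\mu=\mu(t)$, and after reparametrizing $x_3$ we have
$a=1/\mu$. Now $\kappa$ is a constant and $p=-3\kappa-a^{-2}$.

Integrating, we get $\ell_1=\alpha_1y_++Pa$ and $\ell_2=\alpha_2y_-+Qa$, where
$\alpha_i\ne0$, $P$ and $Q$ are functions of $x$. Since $y_+,y_-,a$ are
independent, (\ref{comb}) gives $\beta_{12}=\beta_{21}=0$ and $\p_3\alpha_i=0$. So
$\alpha_i=\alpha_i(x_i)$, and we can make $\alpha_i=1$ by reparametrizing $x_i$.
Then $P=P(x_1,x_3)$, $Q=Q(x_2,x_3)$, $\beta_{31}=\p_3P$, $\beta_{32}=\p_3Q$, and
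(\ref{gauss}) becomes (\ref{PQ}).

For the converse, $B(a,a)=\dot a^2-\kappa a^2-1$ is constant. The functions
$[y_\pm,a]=e^{\pm\eta}$ annihilate the left side of (\ref{id3}) with $u=a$, so
$L(a,y_\pm)=0$. Then $L(y_+,y_-)=0$ by (\ref{id2}). Hence the right sides of
(\ref{PQ}) are polynomials in $P,Q$ with constant coefficients, and
Remark~\ref{converse} applies.
\end{proof}

Note that (\ref{PQ}) has many solutions, since its first two equations imply that
$\p_3P\,\p_3Q-B(\ell_1,\ell_2)$ is independent of $x_3$.

\section{A Finiteness Theorem}
Along an $x_3$-line, the pair $(u,v)=(\ell_1,\ell_2)$ solves the system
\begin{equation}\label{system}
L(u,u)=\phi_1,\qquad L(v,v)=\phi_2,\qquad L(u,v)=0
\end{equation}
with fixed right-hand sides. We show that such a pair can seldom move. Since $p$
is only smooth, we work with differential fields. They all have characteristic
zero, the dot denotes the derivation, and $k\langle u,v\rangle$ is the
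differential field generated by $u,v$ over $k$.

\begin{theorem}\label{finite}
Let $k\subset E$ be differential fields, let $p,F_1,F_2\in k$, and suppose
$\phi_i=\dot F_i\ne0$ for $i=1,2$. Let $u,v\in E$ solve {\rm (\ref{system})}, and
assume that $w=[u,v]$ is transcendental over $k$. Then

{\rm (a)} $[\phi_1,\phi_2]\ne0$;

{\rm (b)} if $\ell\in E$ satisfies $L(u,\ell)=L(v,\ell)=0$, then
$\phi_3=L(\ell,\ell)$ satisfies $[\phi_1,\phi_3]=0$ or $[\phi_2,\phi_3]=0$.
\end{theorem}

We first reduce the theorem to a statement about a curve. Put
$K=k\langle u,v\rangle$.

\begin{lemma}\label{curve}
There is a differential field $k_1$, with $k\subset k_1\subset K$, over which $K$
has transcendence degree one and $w$ is transcendental.
\end{lemma}

\begin{proof}
The elements $f_1=B(u,u)-F_1$, $f_2=B(v,v)-F_2$ and $f_3=B(u,v)$ of $K$ are
constants. Over $k'=k(f_1,f_2,f_3)$ consider the quadratic form
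\[
q=(F_2+f_2)X^2-2f_3XY+(F_1+f_1)Y^2 .
\]
A subscript $t$ denotes differentiation of the coefficients, so that
$q_t=\phi_2X^2+\phi_1Y^2$. By (\ref{id1}) and (\ref{id2}),
\begin{equation}\label{wq}
w^2=q(u,v),\qquad 4w\dot w=q_t(u,v)=\phi_2u^2+\phi_1v^2 .
\end{equation}
Differentiating the first equation and comparing with the second gives
$q_X\dot u+q_Y\dot v=-q_t/2$. Together with $v\dot u-u\dot v=w$, this yields
\begin{equation}\label{first}
\dot u=hu+\frac{q_Y}{2w},\qquad \dot v=hv-\frac{q_X}{2w},\qquad
h=-\frac{q_t}{4q}.
\end{equation}
In particular $K=k'(u,v,w)$.
\vskip .5pc
{\bf Claim 1.} {\it The form $q_t$ is not a multiple of $q$.}

Otherwise $f_3=0$, and $F_1+f_1$ and $F_2+f_2$ have the same logarithmic
derivative. Their quotient is then a constant, equal to $\phi_1/\phi_2$. Write it
as $-z^2$ with $z$ algebraic over $k$, and put $a_\pm=u\pm zv$. Then
$B(a_\pm,a_\pm)=0$, and $B(a_+,a_-)=\Phi$, where $\Phi=2(F_1+f_1)$. Let $\Sigma$
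and $\Delta$ be the sum and the difference of $\dot a_+/a_+$ and $\dot a_-/a_-$.
Applying (\ref{id1}) and (\ref{id2}) to $a_+,a_-$, we get
\[
\Delta=\frac{\Phi}{zw},\qquad \frac{\dot w}{w}=\frac{\dot\Phi}{4\Phi},\qquad
\Sigma=-\frac{\dot\Phi}{2\Phi}.
\]
The sum of the equations $B(a_\pm,a_\pm)/a_\pm^2=0$ is
\[
\Delta^2=-\frac43\dot\Sigma-\Sigma^2-\frac43p
=-\frac{11}{12}\frac{\dot\Phi^2}{\Phi^2}+\frac23\frac{\ddot\Phi}{\Phi}-\frac43p .
\]
Here $\dot\Phi$ and $\ddot\Phi$ lie in $k$. If $\Phi$ were algebraic over $k$,
then $\Delta$ and $w$ would be too. So $\Phi$ is transcendental, and the
logarithmic derivative of the right side is $-2\dot\Phi/\Phi$ plus a rational
function of $\Phi$ that is regular at $\Phi=0$. But the logarithmic derivative of
$\Delta^2$ is $\frac32\dot\Phi/\Phi$. This proves Claim 1.
\vskip .5pc
{\bf Claim 2.} {\it The elements $u,v$ are algebraically dependent over $k'$.}

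Otherwise give $u,v,w$ degree one, and substitute (\ref{first}) into
$B(u,u)\in k'$. The terms of degree two give $2h_t+3h^2+p=0$. Let $l$ be a linear
factor of $q$, of multiplicity $n$, over the algebraic closure of $k'$. If $l$
does not divide $l_t$, then $2h_t+3h^2$ has a double pole along $l=0$, with
leading term $(\frac n2+\frac{3n^2}{16})(l_t/l)^2$. So every such $l$ divides
$l_t$, and $q$ divides $q_t$. This contradicts Claim 1.
\vskip .5pc
By Claim 2, $K$ has transcendence degree at most one over $k'$. If $w$ is
algebraic over $k'$, then so is $\dot w$. In that case $(u,v)$ is a zero of the
nonzero form $wq_t-4\dot wq$ and satisfies $q=w^2\neq0$, so $u$ and $v$ are
algebraic over $k'$. In either case $K$ is algebraic over $k'(w)$. Now let $k_1$
be generated over $k$ by a maximal subset of $\{f_1,f_2,f_3\}$ over which $w$
stays transcendental. The remaining $f_i$ are algebraic over $k_1(w)$, and hence
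so is $K$.
\end{proof}

We replace $k$ by the algebraic closure of $k_1$, enlarging $E$ accordingly. Then
$K=k\langle u,v\rangle$ is a function field of one variable over the algebraically
closed field $k$, and $w\notin k$. We divide the places of $K$ into two kinds, as
in the theory of Fuchs and Poincar\'e on movable singularities; see \cite{Matsuda}
for its algebraic form. Let $\pi$ be a local parameter at a place.

The place is \emph{fixed} if $\ord\dot\pi\ge1$. Then $\ord\dot y\ge\ord y$ for all
$y\in K$, and passing to residues commutes with the derivation.

The place is \emph{moving} if $\dot\pi=\sum_{j\ge-n}g_j\pi^j$ with $n\ge0$,
$g_j\in k$ and $g_{-n}\ne0$. Let $k_0$ be a copy of $k$, used as a field of
constants, and let $\iota(c)=\sum_j c^{(j)}\tau^j/j!\in k_0[[\tau]]$ be the Taylor
series of $c\in k$. The equation $d\pi/d\tau=\sum\iota(g_j)\pi^j$ has a formal
solution $\pi(\tau)$ of order $1/(n+1)$, found by solving for $\tau$ as a power
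series in $\pi$. Substituting it extends $\iota$ to an embedding of $K$ into the
Puiseux series over $k_0$. This embedding turns the dot into $d/d\tau$ and divides
orders by $n+1$. We call it the \emph{expansion} at the place, and usually omit
$\iota$. The expansions of $\phi_1$ and $\phi_2$ are power series of order zero.

\begin{lemma}\label{moving}
At a moving place, $u$ and $v$ expand as power series of order $0$ or $1$, and the
order of each element of $K$ equals that of its expansion.
\end{lemma}

\begin{proof}
By (\ref{order}), the equations $L(u,u)=\phi_1$ and $L(v,v)=\phi_2$ force the
orders of $u$ and $v$ to lie in $\{0,\frac23,1,\frac32\}$. The equation $L(u,v)=0$
then leaves two possibilities: both orders are $\frac23$, or both lie in
$\{0,1\}$.

In the first case, choose $\lambda\in k_0^*$ such that $d=u-\lambda v$ has order
$m>\frac23$. Since $L(d,v)=-\lambda\phi_2$ has order zero, $d\ne0$ and $m$ is
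$\frac43$ or $\frac73$. Then $L(d,d)$ has the non-integral order $2m-3$. This is
impossible, because $L(d,d)=\phi_1+\lambda^2\phi_2$.

In the second case, suppose that $u$ has a non-integral exponent, and let $m$ be
the least one. As $I(0,m)$ and $I(1,m)$ are nonzero, $L(u,u)$ also has a
non-integral exponent, which is absurd. The same applies to $v$. Hence $K$ is
mapped into $k_0((\tau))$. In particular $\pi(\tau)$ has integral order, so $n=0$.
\end{proof}

\begin{lemma}\label{fixed}
At a fixed place, $u$, $v$ and $w$ have order at most zero. If
$[\phi_1,\phi_2]\ne0$, then moreover $\ord w\le\min(\ord u,\ord v)$.
\end{lemma}

\begin{proof}
We have $\ord L(y_1,y_2)\ge\ord y_1+\ord y_2$ for $y_1,y_2\in K$. This gives the
claim for $u$ and $v$.

If $[\phi_1,\phi_2]=0$, write $\phi_1=-z^2\phi_2$ with $z$ constant, and put
$a_\pm=u\pm zv$. From $L(a_+,a_-)=2\phi_1$ we get $\ord(a_+a_-)\le0$. Since
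$4w\dot w=\phi_2a_+a_-$ by (\ref{wq}), it follows that $\ord w\le0$.

If $[\phi_1,\phi_2]\ne0$, we may assume $\ord u\le\ord v$. Suppose that
$\ord w>\ord u$. Then both $(v/u)^{\cdot}=-w/u^2$ and $w\dot w/u^2$ vanish at the
place. So the value $z$ of $v/u$ there is a constant, and $\phi_2+z^2\phi_1=0$ by
(\ref{wq}). This is a contradiction.
\end{proof}

Thus the zeros of $u,v,w$ are moving places, and their poles are fixed places.
Since $w\notin k$, it has a zero. The following lemma contains
Theorem~\ref{finite}(a).

\begin{lemma}\label{zero}
We have $[\phi_1,\phi_2]\ne0$. At a zero of $w$, the series $u$ and $v$ have the
same order, and there is $\lambda\in k_0$ with
$\lambda^2=-\phi_1(0)/\phi_2(0)$ such that $d=u-\lambda v$ has order two. The
Laurent series $y$ with $L(d,y)=0$ form a space of dimension at most one, and its
nonzero elements have order zero.
\end{lemma}

\begin{proof}
If one of $u,v$ had order $0$ and the other order $1$, then $w(0)\ne0$. So the
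orders agree, and there is $\lambda\ne0$ such that $d=u-\lambda v$ has higher
order than $v$. As $w=[d,v]$ vanishes at $0$, we get $\ord d\ge2$ in both cases.
Also $d\neq0$, since $L(d,v)\ne0$. By (\ref{order}), the series
$L(d,d)=\phi_1+\lambda^2\phi_2$ is nonzero, of order $2\ord d-3\ge1$. This gives
the value of $\lambda^2$. If $[\phi_1,\phi_2]=0$, the series would be identically
zero. So $[\phi_1,\phi_2]\ne0$. The series then has order one, and $\ord d=2$. The
last statement holds because $0$ is the only rational root of $I(2,\cdot)$.
\end{proof}

We turn to (b), where we may assume that $\phi_3\ne0$. Define a derivation
$\delta$ of $k_0((\tau))$ by applying the original derivation of $k$ to each
coefficient and subtracting $d/d\tau$. It commutes with $d/d\tau$ and annihilates
$\iota(k)$, in particular $p,\phi_1,\phi_2$. One can think of it as the derivative
with respect to the position of the moving place.

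\begin{lemma}\label{third}
The element $\dot\ell/\ell$ lies in $K$. At each moving place, the common
solutions of $L(u,y)=L(v,y)=0$ are the constant multiples of one Laurent series,
again denoted by $\ell$, and $\phi_3=L(\ell,\ell)\ne0$. At a zero of $u$,
\begin{equation}\label{tangent}
\delta u=\alpha v+\gamma\ell\quad(\alpha,\gamma\in k_0),\qquad
(\delta u)(0)=-\dot u(0)\neq0 ,
\end{equation}
and the corresponding statement holds at a zero of $v$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the greatest common right divisor of the linear differential
operators $L(u,\cdot)$ and $L(v,\cdot)$ over $K$. Its solutions in any extension
are their common solutions, so its order $r$ is positive. At a moving place,
$\mathcal G$ has $r$ independent solutions $y$ in a Picard--Vessiot extension of
$k_0((\tau))$, whose field of constants is $k_0$ (\cite[Chapter 1]{PS}). By
(\ref{id4}), $(wy)^{\cdot}$ is a $k_0$-linear combination of the power series $u$
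and $v$. So each $y$ is a Laurent series.

At a zero of $w$ these solutions satisfy $L(d,y)=0$, whence $r=1$ by
Lemma~\ref{zero}. So $\dot\ell/\ell$ lies in $K$, and so does the nonzero element
$\phi_3/\ell^2$. This proves the first two statements.

At a zero of $u$ we have $\ord u=1$, which gives the value of $(\delta u)(0)$. By
(\ref{order}), a nonzero Laurent solution of $L(u,y)=0$ has order $0$ or $1$, so
these solutions span a space of dimension at most two. It contains $v$ and $\ell$,
which are independent because $L(v,v)\ne0=L(v,\ell)$. Applying $\delta$ to
$L(u,u)=\phi_1$ shows that it contains $\delta u$.
\end{proof}

Let $G$ be the group of automorphisms of the differential field $K$ over $k$ that
send $(u,v)$ to $(\pm u,\pm v)$. It has order $1$, $2$ or $4$. The next lemma is
the main step.

\begin{lemma}\label{count}
The zeros of $w$ are simple, and there are at most $|G|$ of them.
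\end{lemma}

\begin{proof}
Consider a zero of $w$, with $\lambda$ and $d$ as in Lemma~\ref{zero}. Since
$L(d,\ell)=0$, we have $\ell(0)\ne0$.

Suppose that $u$ and $v$ vanish there. By Lemma~\ref{third},
$\delta u=\alpha_1v+\gamma_1\ell$ and $\delta v=\alpha_2u+\gamma_2\ell$. Applying
$\delta$ to $L(u,v)=0$ gives $\alpha_1\phi_2+\alpha_2\phi_1=0$, so
$\alpha_1=\alpha_2=0$. Evaluating at $0$ and using $\dot d(0)=0$, we find
$\gamma_1=\lambda\gamma_2\ne0$. Applying $\delta$ to $L(u,\ell)=L(v,\ell)=0$ gives
\[
L(u,\delta\ell)=-\gamma_1\phi_3,\qquad L(v,\delta\ell)=-\gamma_2\phi_3 .
\]
Hence $L(d,\delta\ell)=0$, and $\delta\ell$ is a constant multiple of $\ell$. Then
$\gamma_1\phi_3=0$, a contradiction. So $v(0)\ne0$, and $w=[d,v]$ has a simple
zero.

Now let $\tilde u,\tilde v,\tilde\ell$ be the expansions at another zero of $w$.
After changing the sign of $\tilde v$ if necessary, we have the same $\lambda$.
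Then $\tilde d=\tilde u-\lambda\tilde v$ satisfies
$L(\tilde d,\tilde d)=L(d,d)$, so the leading coefficients of $d$ and $\tilde d$
agree up to sign. After changing the signs of both $\tilde u$ and $\tilde v$ if
necessary, they agree. Now $L(d+\tilde d,d-\tilde d)=0$, where $d+\tilde d$ has
order two and $d-\tilde d$ has higher order. By (\ref{order}), $\tilde d=d$.

It follows from Lemma~\ref{zero} that $\tilde\ell$ is a nonzero constant multiple
of $\ell$. Since $L(d,\tilde u)=\phi_1=L(d,u)$, it also follows that
$\tilde u-u=\gamma\ell$ with $\gamma$ constant. Then
$0=L(\tilde u-u,\ell)=\gamma\phi_3$. So $\tilde u=u$ and $\tilde v=v$.

Thus the expansions of $K$ at any two zeros of $w$ differ by an element of $G$. As
an expansion determines its place, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{finite}(b)}]
Let $\mathfrak d$ be the divisor of poles of $w$, and let $H$ be the $k$-vector
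space of elements of $K$ whose poles are bounded by $\mathfrak d$. By
Lemma~\ref{count},
\[
\dim H\le\deg\mathfrak d+1\le|G|+1 .
\]
By Lemmas~\ref{moving} and \ref{fixed}, $H$ contains $1,u,v,w$ and all their
derivatives. If $y\in\{u,v,w\}$ does not lie in $k$, then it has a simple zero at
a moving place, so $y$ and $\dot y$ are independent over $k$. We decompose $H$
according to the characters of $G$.

If $|G|=4$, then $u,v\notin k$ and $1,u,v,w$ belong to four different characters,
so $\dim H\ge7$. If $G$ is generated by $(u,v)\mapsto(-u,-v)$, then $1,w$ are even
and $u,\dot u$ are odd, so $\dim H\ge4$. Both cases are impossible. Up to
interchanging $u$ and $v$, two cases remain.
\vskip .5pc
{\it Case I.} $G$ is generated by $(u,v)\mapsto(-u,v)$. Then $u\notin k$ and $H$
has the basis $1,u,\dot u$. So $v\in k$ and $\ddot u\in ku+k\dot u$.
\vskip .5pc
{\it Case II.} $G$ is trivial and $u\notin k$. Then $H$ has the basis $1,w$.
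\vskip .5pc
In both cases we expand at a zero of $u$. Applying $\delta$ twice to
$L(u,u)=\phi_1$ and using (\ref{tangent}), we obtain
\begin{equation}\label{last}
\alpha^2\phi_2+\gamma^2\phi_3=L(\delta u,\delta u)=-L(u,\delta^2u).
\end{equation}

In Case I, $\delta v=0$, so $0=L(\delta u,v)=\alpha\phi_2$. Hence $\alpha=0$ and
$\gamma\neq0$. The series $u,\delta u,\delta^2u$ satisfy the same linear equation
of second order, and the first two are independent. So the right side of
(\ref{last}) is a constant multiple of $\phi_1$, and $[\phi_1,\phi_3]=0$.

In Case II, $u=c_0+c_1w$ and $\dot w=c_2+c_3w$ with $c_j\in k$. Both $\delta w$
and $\delta^2w$ solve $\dot y=c_3y$, and $c_1\delta w=\delta u\ne0$. So
$\delta^2u$ is a constant multiple of $\delta u$, and the right side of
(\ref{last}) vanishes. As $(\alpha,\gamma)\ne(0,0)$ and $\phi_2\ne0$, we get
$[\phi_2,\phi_3]=0$.

Finally, $[\phi_i,\phi_3]/\ell^2$ lies in $K$ for $i=1,2$, and the expansion is
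injective. So the same conclusion holds in $E$.
\end{proof}

We now return to the smooth functions of Section 3.

\begin{corollary}\label{rigid}
Let $t$ range over an interval and $x$ over a connected set $\Omega$. Suppose that
$\phi_1$ and $\phi_2$ are nowhere zero and independent of $x\in\Omega$. Suppose
also that either $[\phi_1,\phi_2]\equiv0$, or $[\phi_1,\phi_3]$ and
$[\phi_2,\phi_3]$ are nowhere zero. Then $[\ell_1,\ell_2]$ is independent of
$x\in\Omega$.
\end{corollary}

\begin{proof}
Fix $t_0$, let $k=\mathbb C((t-t_0))$, and replace functions of $t$ by their
Taylor series at $t_0$. Then $\phi_1$ and $\phi_2$ have primitives in $k$. The
equations (\ref{orth}) can be solved for the third derivatives. They make the ring
$\mathcal A=k[\ell_i^{\pm1},\dot\ell_i,\ddot\ell_i]$, in nine indeterminates, a
differential ring, and each $x\in\Omega$ defines a differential homomorphism
$\mathcal A\to k$.

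Suppose that $w=[\ell_1,\ell_2]$ takes infinitely many values in $k$ at these
points. Then it does so at the points lying on one irreducible component of their
Zariski closure. Those points are dense in the component, so its ideal is prime
and differential. In its function field $E$ the equations (\ref{system}) and
(\ref{orth}) hold with $(u,v)=(\ell_1,\ell_2)$, and $w$ is transcendental over
$k$. Under the second hypothesis, $[\phi_1,\phi_3]$ and $[\phi_2,\phi_3]$ are
nonzero in $E$. Either hypothesis thus contradicts Theorem~\ref{finite}. Hence the
continuous function $w(t_0,\cdot)$ takes finitely many values on $\Omega$, and is
constant.
\end{proof}

\section{The proof of Theorem~\ref{main}}
Every point of an open dense subset of $M$ lies in a coordinate box on which each
of the functions $\phi_i$, $[\phi_i,\phi_j]$ and $w=[\ell_1,\ell_2]$ vanishes
either identically or nowhere. If some $\phi_i$ vanishes,
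Proposition~\ref{special} gives (ii). So we assume that no $\phi_i$ vanishes.
\vskip .5pc
{\it Case I.} $[\phi_i,\phi_j]\ne0$ for all $i\ne j$.
\vskip .5pc
By Lemma~\ref{invariant}, Corollary~\ref{rigid} applies on each $x_3$-line. Hence
\[
0=\p_3w=[\ell_3,\ \beta_{31}\ell_2-\beta_{32}\ell_1].
\]
Since the $\ell_i$ are linearly independent, $\beta_{31}=\beta_{32}=0$. By
symmetry all $\beta_{ij}$ vanish, so $\ell_i=\ell_i(t,x_i)$. By (\ref{gauss}) and
(\ref{id4}), $w\ell_3$ is independent of $t$. Fixing $x_1$ and $x_2$, we see that
$\ell_3$ is a function of $t$ times a function of $x_3$. The same holds for
$\ell_1$ and $\ell_2$, and reparametrizing the $x_i$ gives (i).
\vskip .5pc
{\it Case II.} $[\phi_1,\phi_2]\equiv0$, after renumbering.
\vskip .5pc
The quotient $\phi_1(t,x_1)/\phi_2(t,x_2)$ is independent of $t$. By
reparametrizing $x_1$ and $x_2$, we arrange that $\phi_1=\phi_1(t)$ and
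$\phi_2=\e\phi_1$ with $\e=\pm1$. Now Corollary~\ref{rigid} applies on the whole
box, so $w=w(t)$. Since $\dot w\neq0$, we may assume $w\ne0$. By (\ref{id2}),
\[
\ell_1^2+\e\ell_2^2=4\e\,w\dot w/\phi_1
\]
is a nowhere vanishing function of $t$. Interchanging the indices if necessary, we
write it as $b(t)^2$, so that $\ell_1=b\,C(\Theta)$ and $\ell_2=b\,S(\Theta)$. As
$w=-b^2\dot\Theta$ depends only on $t$,
\[
\Theta=\psi(x)-\vt(t),\qquad w=b^2\dot\vt .
\]

The plane $\Pi$ of functions of $t$ spanned by $\ell_1,\ell_2$ is thus the same
for all $x$, and it does not contain $\ell_3$. From (\ref{comb}) we get
$\beta_{31}=\beta_{32}=0$, so $\psi=\psi(x_1,x_2)$. Differentiating
$L(\ell_3,y)=0$ in $x_i$, for fixed $y\in\Pi$, gives $\beta_{i3}\phi_i=0$ for
$i=1,2$. So $\beta_{13}=\beta_{23}=0$, while $\beta_{12}=\p_1\psi$ and
$\beta_{21}=-\e\,\p_2\psi$. The equations (\ref{gauss}) become
\begin{equation}\label{gauss3}
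B(\ell_1,\ell_2)=\p_1^2\psi-\e\,\p_2^2\psi,\qquad
B(\ell_1,\ell_3)=B(\ell_2,\ell_3)=0 .
\end{equation}
By (\ref{id4}), $w\ell_3$ is independent of $t$. We reparametrize $x_3$ so that
$\ell_3=1/w$.

Put $h=\dot b/b$, and evaluate $C,S$ at $\Theta$. A direct computation gives
\begin{equation}\label{B12}
B(\ell_1,\ell_2)=b^2\bigl\{(2\dot h+3h^2-3\e\dot\vt^2+p)\,CS
-(\ddot\vt+3h\dot\vt)(C^2-\e S^2)\bigr\}.
\end{equation}
Regard this as a function $V$ of two independent variables $\psi$ and $t$. It
satisfies $V''=-4\e V$, where the prime is $\p/\p\psi$. At the values of $\psi$
that occur, $\dot V=L(\ell_1,\ell_2)=0$ and $\dot V'=\phi_1-\e\phi_2=0$. Hence $V$
is a function of $\psi$ alone, and (\ref{sG}) holds. Comparing (\ref{B12}) with
$V(\psi)=V(\vt)(C^2-\e S^2)+V'(\vt)CS$, we obtain
\begin{gather}
b^2(\ddot\vt+3h\dot\vt)=-V,\label{E1}\\
b^2(2\dot h+3h^2-3\e\dot\vt^2+p)=V'.\label{E2}
\end{gather}
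From here on $V$ and $V'$ are evaluated at $\vt$.

Put $D=V\ell_3$. Then (\ref{E1}) says that $\theta_3=\dot\ell_3/\ell_3$ equals
$h+D$, and so $\dot D=V'/b^2+hD+D^2$. Since $\ell_3=1/(b^2\dot\vt)$, the last two
equations of (\ref{gauss3}) reduce to the single equation
\[
\dot h+h^2-\e\dot\vt^2+h\theta_3+\dot\theta_3+\theta_3^2+p=0 .
\]
By (\ref{E2}), this is equivalent to
\begin{equation}\label{E3}
\e\dot\vt^2+V'/b^2+2hD+D^2=0 .
\end{equation}
In particular $V$ is not the zero function, and on a dense set $V(\vt)\ne0$.

Finally put $N=1/(b\dot\vt)$, so that $dt=bN\,d\vt$ and $\ell_3=N/b$. With $\vt$
as the variable, (\ref{E1}) is the second equation of (\ref{Nb}), and (\ref{E3})
becomes
\[
\e+V'N^2+VNN'=0,\qquad\text{that is,}\qquad (2V^2N^2)'=-4\e V=V''.
\]
This integrates to the first equation of (\ref{Nb}), and we have (iii).

Conversely, given data as in (iii), define $p$ by (\ref{E2}). Then (\ref{E1}) and
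(\ref{E3}) hold, and hence so does (\ref{gauss3}). By Remark~\ref{converse} the
metric is a silent fluid. This completes the proof of Theorem~\ref{main}. \qed

\begin{remark}\label{rempressure}
In (iii), $\sigma=(c^2-V'^2-4\e V^2)/8$ is a constant. Put $J=VN^2$ and
$s=\ell_3'/\ell_3$. Then (\ref{Nb}) gives
\[
b'/b=s-J,\qquad N'/N=2s-J,\qquad V'N^2=J^2-2sJ-\e,\qquad s=\sigma/(V^2J).
\]
Since $\ell_3=1/w$, we have $T_1\ne T_2$ exactly when $\sigma\ne0$. Substituting
into (\ref{E2}), we find $b^2N^2p=-s^2-6\e s/J$, that is,
\begin{equation}\label{pressure}
p=-\frac{8\sigma\,(\sigma+6\e V^2)}{b^2\,(V'+c)^3}.
\end{equation}
If $\sigma\ne0$, then $p$ is not identically zero. Continue it analytically to a
complex $\vt$ with $6\e V^2=-\sigma$. There $V\ne0$ and
$V'^2-c^2=-\frac{22}{3}\sigma\ne0$, so $b$ is regular and nonzero, and $p$
vanishes. Therefore $p$ is not constant.
\end{remark}

\begin{proof}[Proof of Corollary~{\rm\ref{cor}}]
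In (iii) take $\e=1$, $V(\psi)=\sin2\psi$, $c=0$ and $0<\vt<\pi/4$. Then
$\sigma=-\frac12$, and
\[
N^2=\frac{\cos2\vt}{\sin^22\vt},\qquad b^4=\frac{\cos2\vt}{\sin^32\vt},\qquad
\ell_3^4=\cot2\vt,\qquad p=\frac{12\sin^22\vt-1}{4b^2\cos^32\vt}.
\]
So $p>0$ near $\vt=\pi/8$. The expansion eigenvalues are
\[
\theta_1=h+\dot\vt\tan(\psi-\vt),\qquad \theta_2=h-\dot\vt\cot(\psi-\vt),\qquad
\theta_3=\dot\ell_3/\ell_3\ne0 .
\]
By (\ref{gauss3}), $T_i=-\theta_3\theta_i-T_3-p$ for $i=1,2$. The Raychaudhuri
equation $T_1+T_2+T_3=-(\rho+3p)/2$ then gives
\[
\rho=2\theta_3(\theta_1+\theta_2)+2T_3+p ,
\]
where $T_3$ and $p$ depend only on $\vt$. Hence, at $\vt=\pi/8$, we can choose a
value $\psi_0$ close to $\pi/8$, on the appropriate side, for which $\rho>p$ and
the $T_i$ are distinct.

Let $\psi$ be any local solution of (\ref{sG}) with $\psi=\psi_0$ and
$d\psi\neq0$ at some point; for instance, one depending only on $x_1$. Near that
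point the metric is of Petrov type I, and $\rho>p>0$. Since $\psi$ varies on each
level set of $t$, so do $\theta_1$ and $\theta_2$, and the metric is not a Bianchi
I model. As $1,\tan,\cot$ are linearly independent and $\theta_3\ne0$, there is no
linear relation with constant coefficients among the $\theta_i$.
\end{proof}

\end{document}
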